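\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\mrp}{\operatorname{mr}_{+}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Minimum rank of complements of threshold Kneser graphs]
{A short proof of the minimum-rank formula for complements of threshold Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J_{\ge s}(n,k)$ be the graph that joins two $k$-subsets of $[n]$ when they
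share at least $s$ elements. For $1\le s\le k-1$ and $n\ge2k-s$, Hu and Tang
showed that its symmetric minimum rank over any infinite field and its real
positive semidefinite minimum rank are both equal to
\[
        \binom{n-2(k-s)}{s}.
\]
We give a short elementary proof. Each entry of the optimal matrix is written as
a single determinant made of two Vandermonde blocks. The zero entries and the
nonzero entries are identified together, from the coprimality of two
polynomials. One Laplace expansion gives both the rank bound and positive
semidefiniteness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The minimum rank of a graph measures how small the rank of a symmetric matrix
can be when the graph dictates which off-diagonal entries vanish. For a finite
simple graph $G$ and a field $\F$, let $\cS^\F(G)$ consist of the symmetric
matrices over $\F$, indexed by $V(G)$, whose nonzero off-diagonal entries occur
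exactly at the edges of $G$. No condition is placed on the diagonal. The
\emph{minimum rank} and the \emph{positive semidefinite minimum rank} of $G$ are
\begin{align*}
        \mr^\F(G)&:=\min\{\rank A:A\in\cS^\F(G)\},\\
        \mrp^\R(G)&:=\min\{\rank A:A\in\cS^\R(G),\ A\succeq0\}.
\end{align*}

Put $[n]=\{1,\ldots,n\}$. The graph $J_{\ge s}(n,k)$ has the family
$\binom{[n]}{k}$ of $k$-subsets of $[n]$ as its vertex set, and its edges are
the pairs $S\ne T$ with $|S\cap T|\ge s$. Its complement is the threshold Kneser
graph considered by Golovnev and Haviv \cite{GolovnevHaviv}, which for $s=1$ is
the usual Kneser graph. For $s=k-1$, the graph $J_{\ge s}(n,k)$ is the Johnson
graph.

A question from an American Institute of Mathematics workshop, recorded in
\cite[Problem~1.1]{HuTang}, asked whether $\mr^\R(J_{\ge1}(n,k))=n-2k+2$ for
$2\le k\le n/2$. Hu and Tang answered it with the following theorem, which we
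reprove here in full.

\begin{theorem}[{Hu and Tang \cite[Theorem~1.2]{HuTang}}]\label{thm:main}
Suppose that $k\ge2$, $1\le s\le k-1$ and $n\ge2k-s$, and let $\F$ be an
infinite field. Then
\[
        \mr^\F\!\left(J_{\ge s}(n,k)\right)
        =\mrp^\R\!\left(J_{\ge s}(n,k)\right)
        =\binom{n-2(k-s)}{s}.
\]
\end{theorem}

Over $\R$, the case $s=k-1$ is due to Fallat, Gupta, Herman, and Parenteau
\cite{FGHP}. For $s=1$, Berkman and Haviv \cite{BerkmanHaviv} had obtained the
upper bound without the symmetry requirement.

The difficulty lies in the upper bound. Hu and Tang take a Gram matrix in an
exterior power. To show that it vanishes on nonedges, they prove a
partial-fraction identity. To show that it is generically nonzero on edges, they
expand the result by the Cauchy--Binet formula, let $s$ pairs of parameters
collide, and isolate one coefficient of a Laurent series in $s$ variables.

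Our proof needs none of these steps. We attach to $S$ and $T$ a rational
function whose numerator, in lowest terms, has degree $|S\cap T|$. The
$(S,T)$-entry is the determinant that tests whether this function is a quotient
of two polynomials of small degree. Edges and nonedges are then separated by a
comparison of degrees (Lemma~\ref{lem:pattern}), and the binomial coefficient in
Theorem~\ref{thm:main} is the number of terms in a Laplace expansion
(Lemma~\ref{lem:laplace}).

From \cite{HuTang} we keep the lower-bound argument, the rational function (up
to sign and inversion), and the use of generic, interlacing evaluation points.
Indeed, our matrix turns out to be a rescaling of theirs; see
Remark~\ref{rem:comparison}. The contribution of this note is the different
formula for its entries and the verification that this formula allows. The
determinant itself is classical: it comes from Cauchy's rational interpolation
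problem, and the divisibility argument is the one that underlies resultants and
subresultants; see \cite{DKS}. Related ideas appear in two proofs of Bollob\'as's
set-pair theorem: Lov\'asz \cite{Lovasz} detects intersections by determinants,
and Blokhuis \cite{Blokhuis} by resultants.

\subsection*{Paper organization}

Section~\ref{sec:lower} fixes notation and contains the lower bound. The matrix
is built in Section~\ref{sec:construction} and made positive semidefinite in
Section~\ref{sec:psd}, where the proof of Theorem~\ref{thm:main} ends.
Section~\ref{sec:remarks} gives the resulting orthogonal representation and the
comparison with the matrix of Hu and Tang.

\section{Notation and the lower bound}\label{sec:lower}

From now on $n,k,s$ are as in Theorem~\ref{thm:main}, and
\[
        G=J_{\ge s}(n,k),
        \qquad
        r=n-2k+s\ge0,
        \qquad
        m=r+s=n-2(k-s).
\]
The value to be established is thus $\binom ms=\binom mr$. Empty products equal
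$1$, and the zero polynomial has degree $-\infty$.

The lower bound and its proof are those of \cite[Proposition~2.2]{HuTang}. As
noted there, the bound is also a consequence of the zero forcing results of
Abiad, Simoens, and Zeijlemaker \cite{ASZ}.

\begin{proposition}\label{prop:lower}
Over any field $\F$, every $A\in\cS^\F(G)$ has rank at least $\binom ms$.
\end{proposition}

\begin{proof}
Split $[n]\setminus[m]$ into two sets $C$ and $C'$ of size $k-s\ge1$. For
$X,Y\in\binom{[m]}s$, the vertices $X\cup C$ and $Y\cup C'$ are different and
meet in $X\cap Y$, so they are adjacent exactly when $X=Y$. Hence the rows
$X\cup C$ and the columns $Y\cup C'$ of $A$ form an invertible diagonal matrix
of order $\binom ms$.
\end{proof}

\section{A determinantal construction over infinite fields}\label{sec:construction}

Let $\F$ be infinite, and fix any distinct $\alpha_1,\ldots,\alpha_n\in\F$. For
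$X\subseteq[n]$, put
\[
        g_X(x)=\prod_{j\in X}(\alpha_j-x).
\]
For $S,T\in\binom{[n]}k$, write $U=S\cap T$ and $W=[n]\setminus(S\cup T)$, and
define
\begin{equation}\label{eq:h}
        h_{S,T}=\frac{g_S\,g_T}{g_{[n]}}=\frac{g_U}{g_W}.
\end{equation}
Given $\beta_1,\ldots,\beta_m\in\F\setminus\{\alpha_1,\ldots,\alpha_n\}$, let
$A$ be the matrix indexed by $\binom{[n]}k$ whose entries are the $m\times m$
determinants
\begin{equation}\label{eq:A}
        A_{S,T}=(-1)^{1+\cdots+r}
        \det\Bigl(
        \underbrace{h(\beta_i),\ \beta_ih(\beta_i),\ \ldots,\
                    \beta_i^{r-1}h(\beta_i)}_{r\text{ columns}},\
        \underbrace{1,\ \beta_i,\ \ldots,\ \beta_i^{s-1}}_{s\text{ columns}}
        \Bigr)_{i=1}^m,
\end{equation}
where $h=h_{S,T}$. If $r=0$, the first block is absent. The first expression for
$h_{S,T}$ in \eqref{eq:h} will control the rank of $A$, and the second its
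pattern.

\subsection{The Laplace expansion}

For $I\subseteq[m]$, let $V_I=\prod_{i,j\in I,\ i<j}(\beta_j-\beta_i)$ be the
Vandermonde determinant of the points indexed by $I$.

\begin{lemma}\label{lem:laplace}
We have $A=\sum_{I\in\binom{[m]}r}c_I\,z_Iz_I^\top$, where the scalars $c_I$ and
the column vectors $z_I$ are given by
\begin{equation}\label{eq:cz}
        c_I=V_I\,V_{[m]\setminus I}\prod_{i\in I}\frac{(-1)^i}{g_{[n]}(\beta_i)},
        \qquad
        z_I(S)=\prod_{i\in I}g_S(\beta_i).
\end{equation}
In particular, $A$ is symmetric and $\rank A\le\binom mr=\binom ms$.
\end{lemma}

\begin{proof}
Expand \eqref{eq:A} along its first $r$ columns. The minor of these columns on
the rows $I$ is $V_I\prod_{i\in I}h_{S,T}(\beta_i)$, the complementary minor is
$V_{[m]\setminus I}$, and the Laplace sign is
$(-1)^{1+\cdots+r}\prod_{i\in I}(-1)^i$. Therefore
\[
        A_{S,T}=\sum_{I\in\binom{[m]}r}V_I\,V_{[m]\setminus I}
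        \prod_{i\in I}(-1)^i\,\frac{g_S(\beta_i)\,g_T(\beta_i)}{g_{[n]}(\beta_i)}.
        \qedhere
\]
\end{proof}

\subsection{The zero--nonzero pattern}

For given $S,T$, let $\varphi_1,\ldots,\varphi_m$ be the polynomials
\[
        g_U,\ xg_U,\ \ldots,\ x^{r-1}g_U,
        \qquad
        g_W,\ xg_W,\ \ldots,\ x^{s-1}g_W,
\]
and put $D_{S,T}=\det\bigl(\varphi_j(x_i)\bigr)_{i,j=1}^m\in\F[x_1,\ldots,x_m]$.
Multiplying the $i$th row in \eqref{eq:A} by $g_W(\beta_i)\ne0$ turns it into
$(\varphi_1(\beta_i),\ldots,\varphi_m(\beta_i))$. Hence
\begin{equation}\label{eq:A-D}
        A_{S,T}=0
        \quad\Longleftrightarrow\quad
        D_{S,T}(\beta_1,\ldots,\beta_m)=0.
\end{equation}

\begin{lemma}\label{lem:pattern}
The polynomial $D_{S,T}$ is zero if and only if $|S\cap T|<s$.
\end{lemma}

\begin{proof}
A linear relation among $\varphi_1,\ldots,\varphi_m$ is an identity
\[
        Pg_U=Qg_W
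        \qquad\text{with}\qquad
        \deg P<r,\quad \deg Q<s.
\]
If $|U|<s$, then $|W|=n-2k+|U|<r$. So $(P,Q)=(g_W,g_U)$ is a nontrivial
relation, and $D_{S,T}=0$.

Suppose that $|U|\ge s$. Since $U$ and $W$ are disjoint, $g_U$ and $g_W$ are
coprime, so in any relation $g_U$ divides $Q$. As $\deg Q<s\le\deg g_U$, this
forces $Q=0$, and then $P=0$. Thus every nontrivial linear combination of the
$\varphi_j$ is a nonzero polynomial, and cannot vanish on all of the infinite
field $\F$. In other words, the vectors $(\varphi_1(b),\ldots,\varphi_m(b))$,
$b\in\F$, span $\F^m$. Choosing $b_1,\ldots,b_m$ whose vectors form a basis
gives $D_{S,T}(b_1,\ldots,b_m)\ne0$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $B_1,\ldots,B_m$ be infinite subsets of
$\F\setminus\{\alpha_1,\ldots,\alpha_n\}$. There are points $\beta_i\in B_i$ for
which $A\in\cS^\F(G)$. Consequently, $\mr^\F(G)\le\binom ms$.
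\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pattern}, the product of the $D_{S,T}$ over all pairs with
$|S\cap T|\ge s$ is a nonzero polynomial. A nonzero polynomial cannot vanish on
a Cartesian product of infinite sets, so this one is nonzero at some
$(\beta_1,\ldots,\beta_m)\in B_1\times\cdots\times B_m$. At that point,
\eqref{eq:A-D} and Lemma~\ref{lem:pattern} show that $A_{S,T}\ne0$ exactly when
$|S\cap T|\ge s$. Symmetry and the rank bound come from
Lemma~\ref{lem:laplace}.
\end{proof}

\section{Positive semidefiniteness over the reals}\label{sec:psd}

Over $\R$, it remains to make the coefficients $c_I$ positive. As in
\cite[Section~4]{HuTang}, we let the $\beta_i$ interlace the $\alpha_j$.

\begin{proposition}\label{prop:psd}
We have $\mrp^\R(G)\le\binom ms$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:upper} with $\F=\R$, $\alpha_j=j$, and $B_i$ the open
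interval $(i,i+1)$. Since $\beta_1<\cdots<\beta_m$, every $V_I$ is positive.
Since $i\le m\le n$, the product $g_{[n]}(\beta_i)=\prod_{j=1}^n(j-\beta_i)$ has
exactly $i$ negative factors, so its sign is $(-1)^i$. Thus every $c_I$ in
\eqref{eq:cz} is positive. The matrix $A=\sum_Ic_Iz_Iz_I^\top\in\cS^\R(G)$ is
therefore positive semidefinite, and its rank is at most $\binom ms$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both parameters are at least $\binom ms$ by Proposition~\ref{prop:lower}, and at
most $\binom ms$ by Propositions~\ref{prop:upper} and~\ref{prop:psd}.
\end{proof}

\section{A consequence and a comparison}\label{sec:remarks}

A \emph{faithful orthogonal representation} of a graph assigns nonzero vectors
to its vertices so that two distinct vertices receive orthogonal vectors exactly
when they are nonadjacent. The least dimension of such a representation of $G$
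over $\R$ was found in \cite[Corollary~5.2]{HuTang}. Lemma~\ref{lem:laplace}
displays the coordinates of an optimal one.

\begin{corollary}\label{cor:fod}
With the parameters chosen in the proof of Proposition~\ref{prop:psd}, the
vectors
\[
        y_S=\Bigl(\sqrt{c_I}\,\prod_{i\in I}\prod_{j\in S}(j-\beta_i)
            \Bigr)_{I\in\binom{[m]}r},
        \qquad S\in\binom{[n]}k,
\]
form a faithful orthogonal representation of $G$ in dimension $\binom ms$, and
no smaller dimension is possible.
\end{corollary}

\begin{proof}
Every coordinate of $y_S$ is nonzero, and $y_S\cdot y_T=A_{S,T}$. Conversely, the
Gram matrix of any faithful orthogonal representation lies in $\cS^\R(G)$, so
Proposition~\ref{prop:lower} bounds its dimension from below.
\end{proof}

\begin{remark}[The matrix of Hu and Tang]\label{rem:comparison}
Suppose that the $\beta_i$ are distinct, and let $p(x)=\prod_{i=1}^m(x-\beta_i)$.
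In our notation, the matrix of \cite[Section~3]{HuTang} has as its entries the
Hankel determinants
\[
        \widetilde A_{S,T}
        =\det\Bigl((-1)^n\sum_{i=1}^m
        \frac{\beta_i^{a+b}}{p'(\beta_i)\,h_{S,T}(\beta_i)}\Bigr)_{a,b=0}^{s-1}.
\]
Expand this by the Cauchy--Binet formula over the sets $J\in\binom{[m]}s$, and
use
\[
        \frac{V_J^2}{\prod_{j\in J}p'(\beta_j)}
        =\frac{V_J\,V_{[m]\setminus J}}{V_{[m]}}\prod_{j\in J}(-1)^{m-j}.
\]
Matching the term $J$ with the term $I=[m]\setminus J$ of
Lemma~\ref{lem:laplace} gives
\[
        A_{S,T}=\pm\,V_{[m]}\Bigl(\prod_{i=1}^m h_{S,T}(\beta_i)\Bigr)
        \widetilde A_{S,T},
\]
with a sign independent of $S$ and $T$. By \eqref{eq:h}, the two matrices agree
up to a nonzero scalar and a diagonal congruence. This is an instance of the
classical relation between the Cauchy and Jacobi forms of rational interpolation
\cite{Jacobi}. It is not used in the proof of Theorem~\ref{thm:main}.
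\end{remark}

\end{document}
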